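\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ph}{\varphi}
\newcommand{\cM}{\mathcal M}

\title{Reconstructing graphs with few disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelly's conjecture asserts that, for each $\ell$, every sufficiently large
graph is determined by the multiset of subgraphs obtained by deleting $\ell$
vertices. We prove the conjecture for graphs with a bounded number of disjoint
cycles, with a threshold linear in $\ell$. More precisely, there is a constant
$C$ such that every graph with no $k+1$ disjoint cycles and at least
$(k+2)^C\ell$ vertices is determined in this way. The factor $(k+2)^C$ cannot
be replaced by anything less than $k$.

In particular, the Reconstruction Conjecture holds for all large $n$-vertex
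graphs with at most $n^c$ disjoint cycles, where $c>0$ is an absolute constant.
\end{abstract}

\noindent
keywords: graph reconstruction, Kelly's conjecture, deck, disjoint cycles,
blocker, Erd\H{o}s--P\'osa theorem

\section{Introduction}\label{sec.intro}

The \emph{$d$-deck} of a finite simple graph is the multiset of isomorphism
types of its induced subgraphs with $d$ vertices. An $n$-vertex graph is
\emph{$\ell$-reconstructible} if every $n$-vertex graph with the same
$(n-\ell)$-deck is isomorphic to it. The Reconstruction Conjecture of Kelly and
Ulam says that all graphs with at least three vertices are $1$-reconstructible.
Kelly's conjecture, which goes back to~\cite{kelly} and was formulated by
Manvel~\cite{manvel}, says that for each $\ell$ all sufficiently large graphs
are $\ell$-reconstructible. See Kostochka and West~\cite{kw} for a survey.

Kelly's conjecture is known for trees. This was proved by Groenland, Johnston,
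Scott and Tan~\cite{gjst}, and Kostochka, Nahvi, West and Zirlin~\cite{knwz}
then showed that $6\ell+11$ vertices suffice. Spinoza and West~\cite{sw}
obtained a linear threshold for graphs of maximum degree two. On the other
hand, N\'ydl~\cite{nydl} showed that no threshold linear in $\ell$ works for
all graphs. How far can we move away from trees and keep a linear threshold?
Our main theorem shows that it is enough to bound the number of disjoint
(that is, vertex-disjoint) cycles.

\begin{theorem}\label{thm.main}
There is a constant $C$ such that, for all integers $k\ge0$ and $\ell\ge1$,
every graph with at least $(k+2)^C\ell$ vertices and no $k+1$ disjoint cycles
is $\ell$-reconstructible.
\end{theorem}

A \emph{blocker}, or feedback vertex set, is a set of vertices meeting every
cycle. Theorem~\ref{thm.main} applies to all graphs with a blocker of size $k$.
For $\ell=1$, the closest earlier result we know is due to Manvel and
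Weinstein~\cite{mw}, who showed in 1978 that graphs with a blocker of size one
are reconstructible. For large $n$ we may now allow a blocker of size $n^c$.

The \emph{cycle rank} of a graph is the least number of edges whose deletion
leaves a forest. Kostochka and West~\cite{kw} raised the question of the
threshold for $\ell$-reconstructibility of connected graphs of cycle rank at
most $k$. To our knowledge this threshold was not known to be finite for
general $k$ and $\ell$. Theorem~\ref{thm.main} shows that it is
$\Theta(\ell)$ for each fixed $k$.

The next result shows that Theorem~\ref{thm.main} is best possible apart from
the value of $C$.

\begin{theorem}\label{thm.lower}
Fix $k\ge3$. For each sufficiently large $\ell$ there are two non-isomorphic
graphs on $n=k\ell-O(1)$ vertices, each with a blocker of size $k$, which have
the same $(n-\ell)$-deck.
\end{theorem}

One difficulty in proving Theorem~\ref{thm.main} is that a graph may have many
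small blockers, and we cannot expect to recognise a particular one in the
deck. We use instead a somewhat larger set which can be recognised, and whose
deletion leaves small cycle rank.

\begin{theorem}\label{thm.apex}
For each $k\ge0$ there is an integer $K=(k+2)^{O(1)}$ with the following
property. Let $n\ge12K\ell$, let $G_0$ and $G_1$ be $n$-vertex graphs with the
same $(n-\ell)$-deck, and suppose that $G_0$ has no $k+1$ disjoint cycles.
Then there are sets $X_i\subseteq V(G_i)$ with $|X_0|=|X_1|\le K$ such that
$G_0-X_0$ and $G_1-X_1$ have cycle rank at most $K$, and contain equally many
copies of each graph with at most $n/(4K)$ vertices.
\end{theorem}

The proof uses the Erd\H{o}s--P\'osa theorem~\cite{ep} and a variant of the
redundant blockers of Kurauskas and McDiarmid~\cite{km}.

We start with the short proof of Theorem~\ref{thm.lower}.
Section~\ref{sec.count} contains two counting lemmas, and
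Section~\ref{sec.apex} proves Theorem~\ref{thm.apex}. In
Section~\ref{sec.skel} we divide the graphs $G_i-X_i$ into two kinds, roughly
those with many vertices to spare in small pendant trees and those made up
mostly of long paths. Sections~\ref{sec.rich} and~\ref{sec.paths} prove
Theorem~\ref{thm.main} in these two cases, and we close with some questions.
We write $|G|$ for the number of vertices of $G$, and logarithms are to base~2.

\section{Graphs with the same deck: proof of Theorem~\ref{thm.lower}}
\label{sec.lower}

We use a graph which permits only even permutations of $k$ of its vertices.
Ivanov~\cite{ivanov} used this device, with classes of twins where we have
paths, to construct graphs with many vertex-deleted subgraphs in common.

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Start with a set $X=\{x_1,\dots,x_k\}$ of vertices. For each even permutation
$\pi$ of $\{1,\dots,k\}$ add a new path with $k+1$ vertices, and join its $j$th
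vertex to $x_{\pi(j)}$ for each $j\le k$. Call this graph $H$. The
automorphisms of $H$ which preserve $X$ induce exactly the even permutations
of $X$.

Let $L\ge1$, and let $P_j$ be a path with $L+j$ vertices. Form $G_0$ from $H$
by joining one end of $P_j$ to $x_j$ for each $j$. Form $G_1$ in the same way,
but with $P_1$ and $P_2$ exchanged. Then $X$ is a blocker in both graphs. An
isomorphism between them would preserve each $P_j$, and so give an
automorphism of $H$ inducing a transposition on $X$. Thus $G_0\not\cong G_1$.

Consider a connected induced subgraph of $G_i$ which meets $H$ and has at most
$d=(k-1)L$ vertices. Let $I$ be the set of $j$ for which it contains at most
$L$ vertices of $P_j$. Then $|I|\ge2$. If we cut the paths $P_j$ with $j\in I$
down to their first $L$ vertices, then $G_0$ and $G_1$ become isomorphic by a
map which preserves $H$ and the other paths, since we may correct the parity
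by exchanging two of the shortened paths. This matches the subgraphs with a
given set $I$ in the two graphs. The subgraphs avoiding $H$ are also the same.

Hence $G_0$ and $G_1$ receive equally many homomorphisms from each connected
graph with at most $d$ vertices, and so from each graph with at most $d$
vertices. By M\"obius inversion they have the same $d$-deck. Finally
$n=kL+a$, where $a$ depends only on $k$, so we take $L=\ell-a$.
\end{proof}

\section{Counting embeddings}\label{sec.count}

From now on, $G_0$ and $G_1$ are $n$-vertex graphs with the same
$(n-\ell)$-deck. By double counting (Kelly's lemma~\cite{kelly}), they contain
equally many induced copies of each graph with at most $n-\ell$ vertices.

Let $J$ be an induced subgraph of one of them, and let $\Omega$ be the set of
all induced embeddings $\ph$ of $J$ into $G_0$ or $G_1$. A \emph{statistic of
degree $d$} is a function on $\Omega$ of the form
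\[
  g(\ph)=\sum_U\gamma(\ph,U),
\]
where $U$ runs over the sets of at most $d$ vertices outside $\ph(J)$, and the
real number $\gamma(\ph,U)$ depends only on the isomorphism type of the graph
induced on $\ph(J)\cup U$, with $\ph(J)$ labelled by $\ph$. Statistics of
degree $d$ form a vector space, and degrees add under multiplication.

Let $\emptyset\ne\Omega''\subseteq\Omega'\subseteq\Omega$. We say that
$\Omega''$ can be \emph{selected} from $\Omega'$ at \emph{cost} $d$ if some
statistic of degree $d$ is positive on $\Omega''$ and zero on
$\Omega'\setminus\Omega''$. The costs of successive selections add. If a
statistic of degree $d$ takes at most $j+1$ values on $\Omega'$, then by
Lagrange interpolation each of its level sets in $\Omega'$ can be selected at
cost $jd$. (Related moment arguments appear in~\cite{gjst}.) Call a subset of
$\Omega$ \emph{mixed} if it contains embeddings into both $G_0$ and $G_1$.

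\begin{lemma}\label{lem.mixed}
Let $|J|+d\le n-\ell$. Then each statistic of degree $d$ has the same sum over
the embeddings into $G_0$ as over those into $G_1$. Consequently, every set
selected from $\Omega$ at cost $d$ is mixed.
\end{lemma}

\begin{proof}
The sum for $G_i$ is a linear combination, with coefficients independent of
$i$, of the numbers of induced copies in $G_i$ of graphs with at most $|J|+d$
vertices.
\end{proof}

The next lemma lets us fix a whole multiset at low cost. We treat the largest
objects first, as in the counting theorem of Greenwell and
Hemminger~\cite{gh}.

\begin{lemma}\label{lem.halve}
Let $\emptyset\ne\Omega'\subseteq\Omega$ and $W,s>0$. Suppose that each
$\ph\in\Omega'$ is assigned a finite multiset $\cM_\ph$ of labels, each label
$\tau$ having a positive integer size $|\tau|$, and that at most $N$ different
multisets occur. Write $\cM_\ph(\tau)$ for the multiplicity of $\tau$, and
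assume the following.
\begin{enumerate}
\item[(i)] Each $G_i$ has a fixed family of disjoint vertex sets, of total size
at most $W$, such that for embeddings $\ph\in\Omega'$ into $G_i$ every
non-zero number $|\tau|\cM_\ph(\tau)$ is the size of one of these sets.
\item[(ii)] For each $\tau$ there is a statistic $g_\tau$ of degree
$\min(|\tau|,s)$ such that, on $\Omega'$, the difference
$g_\tau(\ph)-\cM_\ph(\tau)$ is a fixed linear combination of the
multiplicities of labels of larger size.
\end{enumerate}
Then we can select from $\Omega'$, at cost $3\sqrt{Ws}\,\log N$, a set on which
$\cM_\ph$ is constant.
\end{lemma}

\begin{proof}
If $\cM_\ph(\tau)$ takes $j$ non-zero values on embeddings into $G_i$, then
$|\tau|(1+\dots+j)\le W$ by~(i). So it takes at most $3\sqrt{W/|\tau|}$
non-zero values in all.

Choose a label $\tau$ of largest size whose multiplicity is not constant on the
current set. There its multiplicity differs from $g_\tau$ by a constant. Some
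value of it is attained by at most half of the current multisets, and we can
select this value at cost $3\sqrt{W/|\tau|}\min(|\tau|,s)\le3\sqrt{Ws}$.
After at most $\log N$ such steps only one multiset remains.
\end{proof}

\section{Apex sets: proof of Theorem~\ref{thm.apex}}\label{sec.apex}

Suppose that $G_0$ has no $k+1$ disjoint cycles and that $n\ge2\ell$. Then
$G_1$ has no $2k+2$ disjoint cycles, since the $k+1$ shortest of them would
cover at most $n/2\le n-\ell$ vertices and so appear in $G_0$. The
Erd\H{o}s--P\'osa theorem~\cite{ep} says that a graph without $j$ disjoint
cycles has a blocker of size $O(j\log j)$. So there is an integer $f$ depending
only on $k$, with $2\le f\le(k+2)^{O(1)}$, such that each $G_i$ has a blocker
$S_i$ of size at most $f$. For the rest of the paper let
\[
  K=10^4f^6 .
\]
The \emph{core} of a graph is its largest subgraph, possibly empty, in which
all degrees are at least~2.

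\begin{lemma}\label{lem.apex}
Let $n\ge12K\ell$. For $i=0,1$ there are a subgraph $Z_i$ of $G_i$ with all
degrees at least $2$, and a set $X_i\subseteq V(Z_i)$, with the following
properties. Call a vertex of $Z_i$ \emph{special} if it lies in $X_i$, is
adjacent in $Z_i$ to a vertex of $X_i$, or has degree at least $3$ in $Z_i$.
\begin{enumerate}
\item[(a)] The graph $F_i=G_i-X_i$ has cycle rank at most $K$.
\item[(b)] The vertex set of $Z_i$ is partitioned into at most $K$ parts, each
of which is a special vertex or a path in $Z_i$ of non-special vertices.
\item[(c)] If $P$ is a possibly empty path in $Z_i$ of non-special vertices,
and $j\in\{0,1\}$, then every injective homomorphism from $Z_i-V(P)$ to $G_j$
maps $X_i$ onto $X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{flower number} of a vertex $x$ is the largest number of cycles
through $x$ which are disjoint apart from $x$. A vertex of $G_i$ with flower
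number greater than $f$ lies in $S_i$. So some integer $p$ with
$f<p\le3f+1$ is not the flower number of any vertex of $G_0$ or $G_1$. Let
$Y_i\subseteq S_i$ be the set of vertices of $G_i$ with flower number greater
than $p$, and let $H_i=G_i-Y_i$.

We enlarge $S_i\setminus Y_i$ to a redundant blocker of $H_i$, in the manner
of~\cite[Lemma~3.1]{km}. For $x\in S_i\setminus Y_i$, consider the paths in the
forest $G_i-S_i$ which join two neighbours of $x$. No $p$ of them are disjoint.
For subtrees of a forest the packing and covering numbers are equal, so fewer
than $p$ vertices of this forest meet all these paths. Adding such vertices
for each $x$ to $S_i\setminus Y_i$ gives a blocker $B$ of $H_i$, of size at
most $b=4f^2$, such that each vertex of $B$ has at most one neighbour in each
component of $H_i-B$.

Let $v\notin B$ be in the core of $H_i$. Each core edge at $v$ starts a path to
$B$, and different edges give paths which leave the tree of $H_i-B$ containing
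$v$ by different edges. Thus $v$ has degree at most $b$ in the core, and so at
most $b$ vertices have larger degree there. We may therefore choose $q$ with
$b<q\le5b+1$ such that neither $q$ nor $q+1$ is a degree in the core of $H_0$
or of $H_1$. Let $Y_i'$ be the set of vertices of degree at least $q+2$ in the
core of $H_i$, and put $X_i=Y_i\cup Y_i'$. Then $|X_i|\le5f^2$. Deleting the
edges of the core of $F_i$ which meet $S_i$ destroys all its cycles, so $F_i$
has cycle rank at most $fq\le21f^3$. This gives~(a).

For each $x\in Y_i$ take $p+1$ cycles through $x$, disjoint apart from $x$. For
each $x\in Y_i'$ take $q+2$ edges at $x$ in the core of $H_i$. Starting along
each of them, walk in this core without backtracking until a vertex is
repeated, and let $Z_x$ be the union of these walks. All degrees in $Z_x$ are
at least~2. Let $Z_i$ be the union of all these cycles and walks. There are at
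most $85f^4$ of them, and each has at most three edges at any vertex. So at
most $1275f^6$ edges of $Z_i$ meet $X_i$, and $Z_i$ has cycle rank at most
$1300f^6$. It follows that $Z_i$ has at most $2600f^6$ vertices of degree at
least~3, and at most $4000f^6$ special vertices. Every component of $Z_i$
meets $X_i$, so the other vertices form at most $5300f^6$ paths. This
gives~(b).

Now let $P$ be as in~(c). A cycle of $Z_i$ which meets $P$ contains $P$. So each
$x\in Y_i$ has flower number at least $p$ in $Z_i-V(P)$, and by the choice of
$p$ any injective homomorphism to $G_j$ maps $Y_i$ into $Y_j$. By~(b), either
$|Z_i|\le n/2$ or some path of non-special vertices has at least $n/(3K)$
vertices. Thus for a suitable $P$,
\begin{equation}\label{eq.small}
  |Z_i-V(P)|\le n-\frac{n}{3K}\le n-\ell-\frac n{4K},
\end{equation}
and this graph embeds in both $G_0$ and $G_1$. Hence $|Y_0|=|Y_1|$, and every
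map as in~(c) takes $Y_i$ onto $Y_j$.

Next let $x\in Y_i'$, with $P$ again arbitrary. In $Z_x-V(P)$ the vertex $x$
has degree at least $q+2$, and at most two vertices have degree less than~2.
So at most two edges at $x$ are bridges with a tree on the far side. Each of
the others lies on a cycle or leads to one, and therefore $x$ has degree at
least $q$ in the core of $Z_x-V(P)$. This graph avoids $Y_i$, so it is mapped
into $H_j$. By the choice of $q$, the vertex $x$ is mapped into $Y_j'$. As
before, \eqref{eq.small} gives $|Y_0'|=|Y_1'|$, and~(c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.apex}]
Take the sets $X_i$ from Lemma~\ref{lem.apex}. Let $J$ be the subgraph of $G_0$
induced by the vertices of $Z_0-V(P)$, with $P$ as in~\eqref{eq.small}. Given a
graph with at most $n/(4K)$ vertices, the number of its copies avoiding
$\ph(X_0)$ is a statistic of degree $n/(4K)$. On every embedding into $G_i$
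this statistic equals the number of copies in $F_i$. Now apply
Lemma~\ref{lem.mixed} to it and to the constant statistic~1.
\end{proof}

\section{Skeletons}\label{sec.skel}

Let $F$ be a graph and $\sigma$ a positive integer. For an edge $vu$, define its
\emph{reach} from $v$ to be $\min(\sigma,|A|)$ if $vu$ is a bridge and the
component $A$ of $F-vu$ containing $u$ is a tree, and to be $\sigma$ otherwise.
The \emph{skeleton} of $F$ at scale $\sigma$ is the subgraph $T$ induced by the
vertices whose edges have total reach at least $2\sigma$. For $v\in V(T)$ let
$c(v)=\max(0,2-\deg_T v)$.

\begin{lemma}\label{lem.skel}
At each scale $\sigma$ the following hold.
\begin{enumerate}
\item[(a)] The skeleton of a subgraph of $F$ is contained in $T$.
\item[(b)] A tree with at most $\sigma$ vertices which is cut off by a bridge
avoids $T$. Each component of $F-V(T)$ is either such a tree, joined by its
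bridge to a vertex of $T$ (a \emph{twig} at that vertex), or a tree component
of $F$ with at most $2\sigma$ vertices (a \emph{loose tree}).
\item[(c)] The twigs at $v$ have at least $\sigma c(v)$ vertices in total. If we
keep $T$, and at each $v$ keep $\sigma c(v)$ twig vertices which together with
$v$ induce a tree, then the resulting graph has skeleton~$T$.
\item[(d)] Each vertex of $T$ lies in the skeleton of a subgraph of $F$ with at
most $3\sigma$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a subgraph cannot increase a reach, which gives~(a).

A vertex in a tree as in the first sentence of~(b) has total reach at most
$\sigma+(\sigma-1)$, so it is not in $T$. In particular, every edge has reach
$\sigma$ towards a vertex of $T$. If $u\notin V(T)$ is adjacent to $v\in V(T)$,
then the other edges at $u$ have total reach less than $\sigma$, so $uv$ cuts
off a tree with at most $\sigma$ vertices. Finally, $T$ contains all cycles,
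and it contains a centroid of each tree component with more than $2\sigma$
vertices. This proves~(b).

The total reach at $v\in V(T)$ is $\sigma\deg_Tv$ plus the number of vertices
in twigs at $v$, which gives the first part of~(c). In the smaller graph, a tree
cut off by an edge of $T$ contains a leaf of $T$ and its $\sigma$ kept
vertices. So the edges of $T$ still have reach $\sigma$, and~(c) follows.

For~(d), choose edges at $v$ with total reach at least $2\sigma$ and less than
$3\sigma$. For each chosen edge $vu$ keep the component of $F-v$ containing
$u$ if it has at most $\sigma$ vertices, and otherwise keep a connected set of
$\sigma$ of its vertices including $u$. In the subgraph induced by $v$ and
these vertices, the chosen edges have the same reach as before.
\end{proof}

Define
\[
  W=|F|-|T|,\qquad r=\sum_{v\in V(T)}c(v),\qquad w=W-\sigma r\ge0 .
\]
Thus Lemma~\ref{lem.skel}(c) allows us to delete $w$ vertices without changing
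the skeleton. Let $Q=K^{800}$, and call $F$ \emph{rich} at scale $\sigma$ if
$W\ge Q\sigma$ and $w\ge W/100$.

\begin{lemma}\label{lem.scales}
Let $n\ge8\ell$, and let $F$ have at most $n$ vertices. If $F$ is not rich at
any scale $\sigma\ge8\ell$, then at scale $\sigma=8\ell$ we have
$W\le2Q\sigma(n/\sigma)^{1/4}$.
\end{lemma}

\begin{proof}
Let $\sigma\ge8\ell$ and $\sigma'=\lfloor5\sigma/4\rfloor\ge9\sigma/8$, and use
primes for quantities at scale $\sigma'$. Clearly $T'\subseteq T$. We claim that
\begin{equation}\label{eq.slack}
  w'\ge\sigma(r-r')/2 .
\end{equation}
For $v\in V(T')$, let $j$ be the sum of $c(u)$ over the vertices $u$ of $T$
which equal $v$ or lie in a $\sigma'$-twig at $v$. These twigs contain at least
$\max(\sigma j,\sigma'c'(v))$ vertices. Since $c'(v)\le2$, this exceeds
$\sigma'c'(v)$ by at least $\sigma(j-c'(v))/2$. Similarly a loose tree at scale
$\sigma'$ has at least $\sigma\sum c(u)$ vertices, the sum being over its
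vertices in $T$. Adding these bounds gives~\eqref{eq.slack}.

We now show by downward induction on $\sigma\ge8\ell$ that
$r\le\frac54Q(n/\sigma)^{1/4}$. If $\sigma\ge n$ then $r=0$, so let $\sigma<n$.
If $W'<Q\sigma'$ then $\sigma r\le W\le W'$ gives $r\le\frac54Q$. Otherwise
$w'<W'/100$, so $w'<\sigma'r'/99$, and by~\eqref{eq.slack}
\[
  r\le(1+5/198)\,r'\le(9/8)^{1/4}r'\le(\sigma'/\sigma)^{1/4}r' .
\]
This completes the induction. Since $F$ is not rich at scale $\sigma=8\ell$, we
have $W\le\max(Q\sigma,\,100\sigma r/99)$ there, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}: the rich case}\label{sec.rich}

In this section and the next we assume that $G_0$ has no $k+1$ disjoint cycles,
that
\[
  n\ge K^{7000}\ell,
\]
and that $G_0\not\cong G_1$. Since $K=(k+2)^{O(1)}$, a contradiction will prove
Theorem~\ref{thm.main}. We keep the notation $X_i,Z_i,F_i$ of
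Lemma~\ref{lem.apex}.

In both cases the idea is to find many disjoint places at which a local change
turns one graph into the other. Combining such changes gives exponentially
many configurations, which is more than two graphs can hold. This is
reminiscent of M\"uller's argument for edge reconstruction~\cite{muller}.

Suppose here that one of $F_0,F_1$, say $F_0$, is rich at some scale
$\sigma\ge8\ell$. (We use nothing about $G_0$ which does not also hold for
$G_1$.) Let $T_i$ be the skeleton of $F_i$ at this scale, let $T=T_0$, and let
$W$ and $w$ refer to $F_0$. Put
\[
  t=(W/\sigma)^{1/40}\ge K^{20},\qquad s_1=W/t^9,\qquad s_2=W/t .
\]

Let $J$ be the subgraph of $G_0$ induced by $V(Z_0)$ and the vertices kept in
Lemma~\ref{lem.skel}(c). A path in $F_0$ has at most $2\sigma$ vertices outside
$T$, so Lemma~\ref{lem.apex}(b) gives
\begin{equation}\label{eq.budget}
  n-\ell-|J|\ge w-3K\sigma .
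\end{equation}
Each embedding $\ph\in\Omega$ into $G_i$ maps $X_0$ onto $X_i$, and so maps $T$
into $T_i$. In fact $\ph(T)=T_i$. This is clear if $i=0$. If $T_1$ had a further
vertex, then we could add to $\ph(J)$ the at most $3\sigma$ vertices given for
it by Lemma~\ref{lem.skel}(d). By~\eqref{eq.budget} the resulting graph would
embed in $G_0$, with $X_1$ mapped onto $X_0$, and this would give $|T_0|>|T|$.
In particular, each $F_i$ has exactly $W$ vertices outside its skeleton.

We arrange $T$ as a rooted forest, whose \emph{nodes} are the components and the
vertices of $T$. The components are the roots. The children of a component are
the vertices of its core if it has a cycle, and its one or two central
vertices if it is a tree. Every other vertex is a child of its neighbour in
the direction of these vertices. Let $T(v)$ be the set of vertices of $T$ at or
below the node $v$. Arrange $T_1$ in the same way. Each $\ph$ induces an
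isomorphism of rooted forests, so the possible sets $\ph(T(v))$ in a given
graph $G_i$ are equal or disjoint.

Fix $\ph\in\Omega$, an embedding into $G_i$. The \emph{mass} of a node $v$ is
the number of vertices in twigs at $\ph(T(v))$, and its \emph{weight} is its
mass minus $\sigma\sum_{u\in T(v)}c(u)$. Both depend only on the node $\ph(v)$.
Each vertex of $T(v)$ makes a non-negative contribution to the weight, which
bounds the number of its twig vertices outside $\ph(J)$. The contributions of
all the vertices of $T$ add up to at most $w$. A node is \emph{$s$-heavy} if it
has weight at least $s$, and is an \emph{$s$-tip} if it is $s$-heavy and has no
$s$-heavy child. There are at most $W/s$ $s$-tips.

Colour each vertex of $F_i$ with the set of $x\in X_0$ for which it is adjacent
to $\ph(x)$. The colour of $\ph(u)$, for $u\in V(T)$, does not depend on $\ph$.
The \emph{type} of a twig or loose tree is its coloured isomorphism type, where
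a twig is rooted at its vertex adjacent to $T_i$. The \emph{type} of a node $v$
is the coloured isomorphism type of the graph formed by $\ph(T(v))$ and its
twigs, with the skeleton vertices distinguished, and rooted at $\ph(v)$ if $v$
is a vertex. Whether two such objects in $G_i$ have the same type does not
depend on $\ph$.

A \emph{growth} on $S\subseteq V(T)$ is a set $U$ of vertices outside
$\ph(X_0\cup V(T))$ such that every component of the graph induced on $U$ has a
neighbour in $\ph(S)$. It lies within the twigs at $\ph(S)$. Suppose we count
the growths of some prescribed coloured shape, and that for $\ph\in\Omega'$
each of them has at most $d$ vertices outside $\ph(J)$. Then the count agrees
on $\Omega'$ with a statistic of degree $d$, obtained by ignoring the growths
with more such vertices.

\begin{lemma}\label{lem.surv}
There is a non-empty set $\Omega^*\subseteq\Omega$ on which the following are
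constant: the multiset of types of loose trees; the sets of $s_1$-heavy and
$s_2$-heavy nodes; and the mass of each $s_1$-tip and each $s_2$-tip. Moreover,
every set selected from $\Omega^*$ at cost $w-s_1$ is mixed.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.halve} to the multiset of types of all twigs and loose
trees, the size of a type being its number of vertices. This multiset is
determined by $i$ and the restriction of $\ph$ to $X_0$, so we may take
$N=2\cdot K!$. For~(i), group these trees by type. For~(ii), take $s=2\sigma$
and count the connected sets of type $\tau$ outside $\ph(X_0\cup V(T))$. The
cost is at most $5K^2\sqrt{W\sigma}$.

Next, suppose that a node $v$ has mass at least
$y=\lceil\sqrt{W\sigma}\,\rceil$ for some remaining $\ph$. Counting the growths
on $T(v)$ with $y$ vertices selects, at cost $y$, the embeddings for which $v$
has mass at least $y$. On these the mass takes at most $2W/y$ values, since the
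images of $T(v)$ in each graph are equal or disjoint. The mass is a statistic
of degree $\sigma$, because twig vertices correspond to the non-trivial paths
which start in $\ph(T(v))$ and otherwise avoid $\ph(X_0\cup V(T))$. So we can
select the embeddings for which $v$ has the same mass as for $\ph$, at total
cost $y+2W\sigma/y\le4\sqrt{W\sigma}$.

Choose a remaining $\ph$ with as many $s_1$-heavy nodes as possible, and do this
for each of its $s_1$-tips. All its $s_1$-heavy nodes are then $s_1$-heavy for
every remaining embedding, and by maximality there are no others. Repeat with
$s_2$, and call the resulting set $\Omega^*$. Since $\sqrt{W\sigma}=W/t^{20}$,
the total cost is at most
\[
  (5K^2+4t^9+4t)\,W/t^{20}\le s_1-3K\sigma .
\]
The last assertion now follows from~\eqref{eq.budget} and Lemma~\ref{lem.mixed}.
\end{proof}

From now on heavy nodes and tips are those given by $\Omega^*$. Say that two
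embeddings in $\Omega^*$ \emph{agree outside} $v$ if they give the same multiset
of twig types at each vertex of $T$ not in $T(v)$.

\begin{lemma}\label{lem.freeze}
Let $j\in\{1,2\}$, let $v$ be an $s_j$-tip, and let $\ph\in\Omega^*$. The set of
embeddings which agree with $\ph$ outside $v$ can be selected from $\Omega^*$ at
cost $w-s_j$. Two members of this set which are embeddings into different
graphs give different types to $v$.
\end{lemma}

\begin{proof}
Count the growths on $V(T)\setminus T(v)$ which reproduce, at each vertex of
this set, the twigs given by $\ph$. This has degree $w-s_j$. All embeddings in
$\Omega^*$ have the same total number of twig vertices at these vertices, so
the count is positive exactly when the embedding agrees with $\ph$ outside $v$.

Suppose that two embeddings agree outside $v$ and give $v$ the same type. They
also give the same loose trees, so the coloured graphs $F_i$ which they define
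are isomorphic. As both are induced embeddings on $X_0$, their target graphs
are isomorphic.
\end{proof}

\begin{lemma}\label{lem.fix}
Let $s\in\{s_1,s_2\}$, and let $v$ be an $s$-heavy node with at most $m$
$s$-tips at or below it. From any non-empty subset of $\Omega^*$ we can select,
at cost
\[
  4(K^2+m+1)\,W\,(s/W)^{1/3},
\]
a set on which the type of $v$ is constant.
\end{lemma}

\begin{proof}
Mark the $s$-heavy vertices in $T(v)$, and if $v$ is a component then mark all
its children too. An \emph{item} at a marked vertex $u$ is a twig at $\ph(u)$
or an unmarked child of $u$. Its label consists of $u$ and its type. Its size
is its number of vertices if it is a twig, and its mass if it is a child. This
mass is positive, since there is a leaf of $T$ at or below the child. The
multiset $\cM_\ph$ of labels determines the type of $v$.

We check the conditions of Lemma~\ref{lem.halve}. For~(i), consider each vertex
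of $T_i$ which is $s$-heavy or is a child of a component. Group by type its
twigs and its children of weight less than $s$, and take the set of twig
vertices belonging to each group. For~(ii), consider a label $(u,\tau)$. If
$\tau$ is a twig type, count the connected growths on $\{u\}$ of type $\tau$.
Otherwise count the pairs $(u',U)$, where $u'$ is an unmarked child of $u$ and
$U$ is a growth on $T(u')$ such that $\ph(T(u'))\cup U$ has type $\tau$. An item
contributes an amount depending only on its label. This amount is $1$ for the
label $(u,\tau)$, and $0$ for every other label of the same or smaller size.
The degree is at most the size of the label. It is also at most $s$, because
$\sigma\le s$ and unmarked children have weight less than $s$.

Let $(u,\tau)$ be a label of the largest size which occurs, and let $s'$ be the
smaller of this size and $s$. The count for this label equals its multiplicity,
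so at cost $s$ we select the embeddings for which it occurs. Condition~(ii) now
holds with $s'$ in place of $s$.

It remains to bound the number $N$ of multisets. A multiset is determined by $i$
and the restriction of $\ph$ to $X_0$ and the marked vertices. In $G_i$ there are
at most $W/s'$ possible images for $u$ and for each $s$-tip, since all these
images have mass at least $s'$. These determine the images of all $s$-heavy
nodes at or below $v$. If $v$ is a component, we must also map its children.
For a tree there are at most two ways. If the core is a cycle there are again
at most two, as the image of $u$ determines the image of one vertex of the
cycle. Otherwise the map on the core is determined by its action on the
incidences between edges and vertices of degree at least~3, and there are at
most $6K$ of these by Lemma~\ref{lem.apex}(a). Hence
\[
  \log N\le\log\bigl(2\cdot K!\,(6K)!\,(W/s')^{m+1}\bigr)
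        \le K^2+(m+1)\log(W/s') .
\]
Since $W/s'\ge t$, we have $\log(W/s')\le(W/s')^{1/6}$. The total cost
$s+3\sqrt{Ws'}\log N$ is therefore within the stated bound.
\end{proof}

\begin{lemma}\label{lem.tips}
There are at most $K^2$ $s_2$-tips.
\end{lemma}

\begin{proof}
First, each $s_2$-tip $v$ has at least $2t$ $s_1$-tips at or below it. For
otherwise we could apply Lemma~\ref{lem.freeze} to $v$, and then
Lemma~\ref{lem.fix} with $s=s_1$, at total cost
\[
  w-s_2+4(K^2+2t+1)W/t^3\le w-s_1 .
\]
We would obtain a mixed set whose members agree outside $v$ and give $v$ the
same type, contrary to Lemma~\ref{lem.freeze}.

Second, let $\ph\in\Omega^*$ and let $u$ be an $s_1$-tip. By
Lemmas~\ref{lem.surv} and~\ref{lem.freeze}, some member of $\Omega^*$ changes
the type of $u$ and keeps the types of all other $s_1$-tips.

We use the following observation. Consider a non-empty set of $j$-tuples, in
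which each entry of each member can be changed on its own to give another
member. Then these tuples have at least $j+1$ different underlying multisets.
Indeed, let $a$ be the first entry of some member. By induction, the members
starting with $a$ give at least $j$ multisets, all containing $a$. Changing the
entries equal to $a$ one at a time gives a further multiset.

Now let $v_1,\dots,v_m$ be the $s_2$-tips. For $\ph\in\Omega^*$ record the
sequence $(\mu_1,\dots,\mu_m)$, where $\mu_j$ is the multiset of types of the
$s_1$-tips at or below $v_j$. By the above, in any such sequence we can give
any one term at least $2t$ values while keeping the others fixed. So at least
$(2t)^m$ sequences occur. But a sequence is determined by $i$, the restriction
of $\ph$ to $X_0$, and the nodes $\ph(v_j)$, for each of which there are at most
$W/s_2=t$ choices. Thus $(2t)^m\le2\cdot K!\,t^m$, and so $m\le K^2$.
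\end{proof}

We can now finish this case. By Lemma~\ref{lem.tips}, at most $K^2$ components
of $T$ are $s_2$-heavy. Starting from $\Omega^*$, apply Lemma~\ref{lem.fix} with
$s=s_2$ to each of them in turn. Then apply Lemma~\ref{lem.halve}, with $s=s_2$
and $N=2\cdot K!$, to the multiset of types of the other components of positive
mass. The size of a type is its mass, and the conditions are checked just as
for unmarked children in Lemma~\ref{lem.fix}. This also fixes the multiset of
types of the components of mass zero, since the coloured graph $T$ is the same
for all $\ph$. The total cost is at most
\[
  (K^2+1)\cdot4(2K^2+1)\,W/t^{1/3}\le W/200\le w-s_1 .
\]
So we obtain a mixed set, all of whose members give isomorphic coloured graphs
$F_i$. Hence $G_0\cong G_1$, a contradiction.

\section{Proof of Theorem~\ref{thm.main}: long paths}\label{sec.paths}

We may now assume that neither $F_0$ nor $F_1$ is rich at any scale at least
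$8\ell$. Put
\[
  \sigma=8\ell,\qquad \nu=n/\sigma,\qquad R=\lceil2Q\nu^{1/4}\rceil,\qquad
  h=13R\sigma,\qquad m=\lceil\nu^{1/4}\rceil .
\]
Since $\nu\ge K^{7000}/8$, we have $(m+4)h\le n/(9R)$, and in particular
$2h\le n/(4K)$. Let $T_i$ be the skeleton of $F_i$ at scale $\sigma$. By
Lemma~\ref{lem.scales}, at most $R\sigma$ vertices of $F_i$ lie outside $T_i$,
and so $T_i$ has at most $R$ vertices of degree less than~2.

A graph of cycle rank at most $K$ with $L$ leaves satisfies
\begin{equation}\label{eq.excess}
  \sum_v\max(0,\deg v-2)\le L+2K .
\end{equation}
Delete from $T_0$ the vertices whose degree is not~2, and those which are
special or carry a twig containing a special vertex. By~\eqref{eq.excess} we
delete at most $2R+3K$ vertices, with degree sum at most $4R+8K$. What remains
has at least $n/3$ vertices, and consists of at most $2R+5K\le3R$ paths and
cycles. So it contains a path $P$ with $(m+4)h$ vertices.

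The twigs at $P$ avoid $Z_0$, since a vertex of $Z_0$ furthest from $P$ in such
a twig would be special. Therefore $P$ is either disjoint from $Z_0$ or is a
path of non-special vertices in $Z_0$.

Colour each vertex of $F_0$ with its set of neighbours in $X_0$. A
\emph{letter} is a coloured rooted tree, up to isomorphism, in which deleting
the root leaves components with at most $\sigma$ vertices. A \emph{word} is a
sequence of letters. We identify it with the tree obtained by joining the roots
in a path, its \emph{spine}, and its \emph{size} is the number of vertices of
this tree. The path $P$ with its twigs is a word, which we write as
\[
  D\,A\,B_1B_2\cdots B_m\,D',
\]
where $A$ has $2h$ letters and each other factor has $h$ letters. The size of
each $B_j$ is at least $h$ and less than $2h$.

Call a sequence $(B_1',\dots,B_m')$ of words \emph{admissible} if each $B_j'$ has
the same size as $B_j$, and replacing each $B_j$ by $B_j'$ in $G_0$ gives a graph
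isomorphic to some $G_i$ by a map taking $X_0$ to $X_i$. Here the new vertices
are joined to $X_0$ according to their colours. Thus $(B_1,\dots,B_m)$ is
admissible.

\begin{lemma}\label{lem.change}
Any one term of an admissible sequence can be changed, keeping the other terms,
to give another admissible sequence.
\end{lemma}

\begin{proof}
Let $G\cong G_i$ be the graph given by $(B_1',\dots,B_m')$. Let $J$ be obtained
from $G$ by deleting $B_j'$, and let $y$ and $z$ be the spine vertices just
before and after $B_j'$. By Lemma~\ref{lem.apex}(c), each induced embedding
$\ph$ of $J$ into $G_{i'}$ maps $X_0$ onto $X_{i'}$.

Leaves and isolated vertices lie outside the skeleton. So each of $F_0,F_1$ has
at most $R\sigma$ leaves and at most $R\sigma+K$ components, and $J-X_0$ has at
most $R\sigma+K+1$ components. By~\eqref{eq.excess}, the number of edges of
$F_{i'}$ leaving $\ph(J-X_0)$ is at most
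\[
  (R\sigma+2K)+2(R\sigma+K+1)\le4R\sigma .
\]
Count separately those which leave from $\ph(y)$, from $\ph(z)$, and from
elsewhere. These are three statistics of degree~1, and on the embedding given
by $G\cong G_i$ they have values $1,1,0$. We can select these values at cost
$12R\sigma\le h-\ell\le n-\ell-|J|$. By Lemma~\ref{lem.mixed} they are also
attained by an embedding $\ph$ into $G_{1-i}$. Let $B=G_{1-i}-\ph(J)$. Then $B$
has as many vertices as $B_j'$, and is joined to the rest of $F_{1-i}$ by exactly
two edges, one at $\ph(y)$ and one at $\ph(z)$.

We claim that $B$ is a word. Call a tree a \emph{tripod} if deleting some vertex
leaves exactly three components, each with $\sigma+1$ vertices. By
Theorem~\ref{thm.apex}, $F_0$ and $F_1$ have equally many edges, equally many
cycles of length less than $2h$, and equally many tripods. A cycle of $G-X_0$
which meets $B_j'$ contains the spine of $A$, so its length exceeds $2h$. A
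tripod in $G-X_0$ which met $B_j'$ would lie within the word
$DAB_1'\cdots B_m'D'$, and a word contains no tripod. Thus all the short cycles
and tripods of $G-X_0$ lie in $J$, and their images account for all those in
$F_{1-i}$.

It follows that $B$ has no cycle. It has as many edges as $B_j'$, so it is a
tree. Take as its spine the path joining the neighbours of $\ph(y)$ and
$\ph(z)$. A branch with more than $\sigma$ vertices hanging from this path would
give a tripod meeting $B$. So $B$ is a word, as claimed. Replacing $B_j'$ by $B$
turns $G$ into a copy of $G_{1-i}$, and $B\ne B_j'$ since $G_0\not\cong G_1$.
\end{proof}

Call a word \emph{periodic} if, for some $\pi$ with $1\le\pi\le h$, any two of
its letters which are $\pi$ places apart are equal. We need a simple case of the
periodicity lemma of Fine and Wilf~\cite{fw}: if $B$ and $B'$ are different
words of the same size, then $AB$ and $AB'$ are not both periodic. To see this,
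write them as $a_1a_2\cdots$ and $a_1'a_2'\cdots$, and suppose that they have
periods $\pi,\pi'\le h$. Neither is a prefix of the other, so there is a first
position $j>2h$ at which they differ. But then
\[
  a_j=a_{j-\pi}=a'_{j-\pi}=a'_{j-\pi-\pi'}=a_{j-\pi-\pi'}
     =a_{j-\pi'}=a'_{j-\pi'}=a'_j .
\]

By Lemma~\ref{lem.change}, there is therefore an admissible sequence whose first
term $B$ is such that $AB$ is not periodic. By the same lemma, at least $2^{m-1}$
admissible sequences have first term $B$. For each of them choose an
isomorphism to $G_0$ or $G_1$ as in the definition.

The words $D$ and $D'$ ensure that each spine vertex of $AB_1'\cdots B_m'$, and
each of its spine neighbours, is the midpoint of a path with $2\sigma+1$
vertices. So by Lemma~\ref{lem.skel}(a) and~(b), this spine is mapped to a path
of vertices of degree~2 in $T_i$, and the letters are mapped to these vertices
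with their twigs. The sequence is thus determined by $i$, the map on $X_0$, and
the image of the first directed edge of the spine of $A$: we read letters along
$T_i$ from that edge, and cut them into words of the prescribed sizes.

Fix $i$ and the map on $X_0$, and consider two different starting edges. Suppose
that the first $h$ directed edges of the two spines have an edge in common.
Then one spine starts $\pi$ steps along the other, where $1\le\pi<h$. Both
readings begin with $AB$, so $AB$ is periodic, which is false. Hence these sets
of $h$ directed edges are disjoint. Since $F_i$ has at most $n+K$ edges, there
are at most $2(n+K)/h\le\nu$ starting edges. We conclude that
\[
  2^{m-1}\le2\cdot K!\,\nu .
\]
This is impossible, because $m\ge\nu^{1/4}$ and $\nu\ge K^{7000}/8$. The proof of
Theorem~\ref{thm.main} is complete.\qed

\section{Concluding remarks}\label{sec.concl}

Let $M(k,\ell)$ be the least integer such that all graphs with at least
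$M(k,\ell)$ vertices and no $k+1$ disjoint cycles are $\ell$-reconstructible.
For each fixed $k\ge3$, Theorems~\ref{thm.main} and~\ref{thm.lower} give
\[
  k-o(1)\le M(k,\ell)/\ell\le(k+2)^C\qquad\mbox{as }\ell\to\infty .
\]
We have made no attempt to keep $C$ small, and for trees the constant
in~\cite{knwz} is far better than ours. Is $M(k,\ell)\le k^{1+o(1)}\ell$ as
$k\to\infty$?

Our results leave open both Kelly's conjecture and the Reconstruction
Conjecture for general graphs. A natural next class is that of graphs of
bounded tree-width. In Sections~\ref{sec.rich} and~\ref{sec.paths} we relied on
the fact that, once $X_i$ is removed, the pieces which we change are attached
at single vertices. With larger separators a piece can be reattached with a
twist, and a further idea seems to be needed.

\end{document}
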